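# Logarithmic Approximation Algorithms for Two-Stage Steiner Problems with Non-uniform Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Hajiaghayi and Kumar [11] study the two-stage stochastic Steiner tree problem in which every edge has two unrelated costs, one paid before the demands are known and one paid afterwards. They give a polylogarithmic approximation algorithm and leave the best possible ratio open.

Our first result is an $O(\log k)$-approximation algorithm, where $k$ is the number of terminals. It applies to Steiner forest, to both the stochastic and the robust objective, and to vertices with first-stage installation costs. With installation costs, the ratio is optimal up to a constant factor under standard complexity assumptions.

Our second result, which implies the first, is a rounding theorem that never looks at the scenarios. Every fractional first stage can be rounded, losing $O(\log k)$ in cost, so that all sets of terminal pairs simultaneously lose only $O(\log k)$ in the second stage.

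## 1 Introduction

A network is usually planned before its traffic is known. The planner installs some links in advance and acquires the rest once the customers appear. Delay affects different links differently: one link may be cheap to build and expensive to lease, and another the reverse.

The *two-stage Steiner forest problem with non-uniform inflation* models this situation. Each edge $e$ of an undirected $n$-vertex graph has a first-stage cost $c_1(e)$ and an unrelated second-stage cost $c_2(e)$. We are given a list of *scenarios*. A scenario $S$ is a set of vertex pairs and comes with a multiplier $\omega_S\ge0$. We first buy edges at cost $c_1$. Then a scenario $S$ is revealed, and we buy further edges at cost $\omega_Sc_2$ so that every pair of $S$ is connected.

In the *stochastic* problem, scenarios have probabilities and we minimize the expected total cost. In the *robust* problem [5] we minimize the worst total cost. We also allow a vertex to have an *installation cost*, which must be paid in the first stage if the vertex is ever to be used. A *terminal* is a vertex that occurs in some scenario, and $k\le n$ is the number of terminals.

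With edge costs only and $c_2$ proportional to $c_1$, constant ratios are known for stochastic Steiner tree [13] and forest [12]. For unrelated costs, Gupta, Hajiaghayi and Kumar [11] give a polylogarithmic ratio for the tree problem, building on the buy-at-bulk techniques of Chekuri et al. [4], and show $\Omega(\log\log n)$ hardness. We know of no earlier polylogarithmic ratio for the forest problem.

The special case of one pair per scenario is non-uniform multicommodity buy-at-bulk. For $h$ pairs, the ratio $O(\log^4h)$ of [4] was only recently improved to $O(\log h)$, by Gholami and Hajiaghayi [10]. That result does not cover our problem. The pairs of a scenario share their second-stage edges, so routing them separately can lose a factor of order $k$.

### 1.1 Contributions and Techniques

**Approximation algorithms for the two-stage problems.**

**Theorem 1.** *The stochastic and robust Steiner forest problems with non-uniform inflation and installation costs admit $O(\log k)$-approximation algorithms that run in expected polynomial time.*

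A single scenario with only installation costs is node-weighted Steiner tree. For that problem a ratio of $(1-\delta)\ln k$ is NP-hard for every fixed $\delta>0$ [6, 15], so Theorem 1 is tight up to a constant.

For edge costs alone we do not prove a matching hardness. In that case the relaxation we use has integrality gap $\Omega(\log k/\log\log k)$, already for one pair per scenario [10]. The restriction of second-stage costs to edges is needed: Appendix A shows that allowing them on vertices makes the problem as hard as Group Steiner Tree.

**A rounding theorem for all scenarios.** Theorem 2 rounds a fractional first stage once, for all scenarios together. We convert the fractional cost into the budgets of *hubs*, which total $O(\log k)$ times that cost. We then merge and link hubs at geometrically increasing length scales. Over all scales, the hubs spend only a constant times their initial budget.

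The main obstacle is the second stage. A scenario involves $\Theta(\log k)$ length scales, and a sparse network may have stretch $\Theta(\log k)$ at each of them. We avoid multiplying these losses by giving each terminal a nondecreasing potential with range $O(\log k)$. A terminal suffers large stretch only when its potential rises correspondingly. The terminals whose potentials jump across any one value are far apart, so they can be charged together to the fractional solution.

Several ingredients are known.

- Disjoint disks around terminals are used as lower bounds by Berman and Coulston [2] and, for vertex costs, by Bateni, Hajiaghayi and Liaghat [1].
- Covering the expensive vertices before packing disks appears in [10].
- Clustering by random shifts is due to Linial and Saks [16] and Miller, Peng and Xu [18]. It is used to bound the number of links between clusters in [7, 17].
- Alternating merging with linking follows the spanners of Elkin and Peleg [8].
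- Telescoping a logarithmic volume across scales goes back to Seymour [19] and Fakcharoenphol, Rao and Talwar [9].

### 1.2 Organization

Section 2 states the rounding theorem, gives the algorithm, and bounds its first-stage cost. Section 3 bounds the second-stage cost. The appendices contain the hardness result and the omitted proofs.

## 2 The First-Stage Problem

### 2.1 Preliminaries

We work with a graph $G=(V,E)$ with nonnegative vertex *costs* $c$, nonnegative edge *lengths* $\ell$, and $k\ge2$ terminals of cost zero. For $F\subseteq V$ and a set $S$ of terminal pairs, let $\mathrm{St}_F(S)$ be the least length of a subgraph of $G[F]$ that connects every pair of $S$.

For $x\in[0,1]^V$, write $c(x)=\sum_vc_vx_v$. Let $\mathrm{LP}_x(S)$ be the minimum of $\sum_e\ell_ey_e$ over all $y\ge0$ such that each pair of $S$, separately, can send a unit flow within vertex capacities $x$ and edge capacities $y$. If there is no such $y$, the value is infinite.

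**Theorem 2.** *Given $x$, one can find in expected polynomial time a set $F\subseteq V$ with $c(F)\le O(\log k)\,c(x)$ such that*
$$\mathrm{St}_F(S)\le O(\log k)\,\mathrm{LP}_x(S)\quad\text{for every set } S \text{ of terminal pairs.}$$

*Proof of Theorem 1.* Replace each edge $e$ by two parallel paths of two edges each. One path has length zero and a midpoint of cost $c_1(e)$. The other has length $c_2(e)$ and a free midpoint. Move each terminal to a new free leaf, attached by an edge of length zero.

The stochastic objective is now $c(F)+\sum_S\Pr[S]\,\omega_S\mathrm{St}_F(S)$, and the robust objective is $c(F)+\max_S\omega_S\mathrm{St}_F(S)$. Replacing $F$ by $x$ and $\mathrm{St}_F$ by $\mathrm{LP}_x$ gives a linear relaxation of polynomial size. Solve it and apply Theorem 2. In the second stage, run a constant-factor Steiner forest algorithm on $G[F]$. ∎

The rest of the paper proves Theorem 2. From now on $n=|V|$, and logarithms are binary. Set $x=1$ on terminals and delete the vertices with $x_v=0$. If $c(x)=0$, output all remaining vertices. Otherwise scale the costs so that $c(x)=k$, and round them up to multiples of $1/n$. Then $c(x)\le2k$, and it suffices to achieve $c(F)=O(k\log k)$.

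We use three constants. Put $H=23$. Choose $\varepsilon>0$ sufficiently small, with $1/\varepsilon$ an integer. Then choose an integer $K$ sufficiently large in terms of $\varepsilon$.

**Disks.** For a terminal $u$, an integer $s\ge0$ and $r\ge0$, the *disk* $B(u,s,r)$ consists of the vertices $w$ that have a $u$–$w$ path of length at most $r$ whose cost, excluding $w$, is at most $2^{s-2}$. Its *mass* is
$$M(u,s,r)=\sum_{w\in B(u,s,r)}x_w\min\{1,\;c_w/2^{s-2}\}.$$

**Hubs.** A *hub* $z$ is located at a bought vertex. It has a *height* $\eta(z)\in\varepsilon\mathbb Z$ and a *weight* $W(z)=2^{\eta(z)}$. Several hubs may share a location. The *residual cost* of a path is the cost of its unbought vertices. The next lemma is proved in Appendix B.

**Lemma 1.** *In polynomial time one can buy vertices of total cost $O(k\log k)$, including all free vertices, and place hubs of total weight $W_0=O(k\log k)$, with the following properties.*

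1. *Every terminal carries a hub of height $H$.*
2. *If $M(u,s,r)>1/32$, then a path of length at most $2r$ and residual cost at most $2^s$ joins $u$ to a hub of height at least $s+H+2$.*

**Levels and arcs.** The algorithm runs levels $j=0,\dots,J$, with length scales $r_j=K^jr_0$. Take $r_0=\ell_{\min}/(C\log k)$, where $\ell_{\min}$ is the least positive length (or $1$ if there is none) and $C$ is a sufficiently large constant. Take the least $J\ge10$ with $r_{J-10}>12\,\ell(E)$. Hubs, heights and residual costs "at level $j$" refer to the start of that level.

An *arc* at level $j$ joins two hubs $z,z'$, possibly equal. It consists of a path $P$ between them of residual cost at most $\min\{W(z),W(z')\}$, together with a positive integer *span* that is at least $\ell(P)/r_j$. The span of a walk of arcs is the sum of their spans. Let $d(z,z')$ be the least span of a walk from $z$ to $z'$ at the current level. Buying an arc means buying the vertices of its path.

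A walk ending at a hub $T$ is *tapered* if each of its arcs has residual cost at most $W(T)\,2^{-t/9}$, where $t$ is the total span of that arc and all later ones. Every suffix of a tapered walk is tapered. Summing a geometric series gives the following.

**Fact 1.** *A tapered walk to $T$ of span $D$ has residual cost at most $16W(T)$. Its arcs with $t>D/2$ have total residual cost at most $16W(T)2^{-D/18}$.*

We call the arcs with $t>D/2$ the *head* of the walk. The remaining arcs form its *tail*, which has span at most $D/2$.

### 2.2 An Algorithm for the First Stage

Start with the hubs of Lemma 1 and run Algorithm 1 at each level. Ties between hubs are broken by a fixed order. Put $q=0.99$.

> **Algorithm 1: one level.**
>
> 1. **Sparsify.** Initially every hub $X$ is a *candidate*, with $R(X)=\eta(X)$. For a candidate $X$ and an integer $t\ge0$, let $\mathcal Z$ be the set of other candidates $Y$ with $R(Y)+\varepsilon d(X,Y)\le R(X)+\varepsilon t$. If $\mathcal Z\neq\emptyset$ and
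> $$2^{R(X)+\varepsilon t}-2^{R(X)}\le\tfrac12\sum_{Y\in\mathcal Z}2^{R(Y)},$$
> remove $\mathcal Z$ from the candidates and raise $R(X)$ by $\varepsilon t$. Repeat as long as possible.
> 2. **Cluster.** For each remaining candidate $X$, draw an independent integer $\xi_X\ge0$ with $\Pr[\xi_X\ge m]=q^m$. The *center* $\gamma(z)$ of a hub $z$ is the candidate $X$ that maximizes the *score* $R(X)+\varepsilon\xi_X-\varepsilon d(z,X)$. If $\gamma(z)\ne z$, buy the first arc of a shortest walk from $z$ to $\gamma(z)$.
> 3. **Link.** Consider each hub $T$, each candidate $X\ne T$, and all integers $D\ge1$ and $D'\ge0$. If some tapered walk to $T$ starts at a hub with center $X$, has span $D$, and has a tail of span $D'$, buy the head of one such walk.
> 4. **Contract.** Let $\mathrm{iso}(X)$ be the $d$-distance from a candidate $X$ to the nearest other candidate, possibly infinite. Put $R'(X)=R(X)+\varepsilon\xi_X$ if $\xi_X>\mathrm{iso}(X)/4$, and $R'(X)=R(X)$ otherwise. For each hub $z$, let $z^*$ be the candidate $X$ that maximizes $R'(X)-\varepsilon d(z,X)/2$. If $z^*\ne z$, buy the first arc of a shortest walk from $z$ to $z^*$. The hubs with $z^*=z$ survive to the next level, with heights $R'$.

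The arcs and the distance $d$ stay fixed throughout a level and involve all its hubs, candidates or not. From now on, "candidate" means a candidate at the end of Step 1. Taking maxima over candidates, define
$$\varphi_1(z)=\max_X\{R(X)-\varepsilon d(z,X)\},\qquad \varphi_2(z)=\max_X\{R'(X)-\varepsilon d(z,X)/2\}.$$
With respect to $d$, these functions are $\varepsilon$-Lipschitz and $(\varepsilon/2)$-Lipschitz, respectively. The next two facts are verified in Appendix B.

**Fact 2.**

- (a) *$\varphi_2(z)\ge\varphi_1(z)\ge\eta(z)$ for every hub $z$.*
- (b) *Distinct candidates satisfy $|R(X)-R(Y)|<\varepsilon d(X,Y)$ and $d(X,Y)>1/(5\varepsilon)$.*
- (c) *For every integer $t\ge0$, at most $3\cdot2^{3\varepsilon t}$ candidates lie within distance $t$ of a given candidate.*

**Fact 3.** *After level $j$, bought paths of lengths at most $r_jd(z,\gamma(z))$ and $r_jd(z,z^*)$ join $z$ to $\gamma(z)$ and to $z^*$, respectively. The hub $z^*$ survives, with new height $\varphi_2(z)+\varepsilon d(z,z^*)/2$.*

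Iterating $z\mapsto z^*$ gives the *descendant* of a hub at each later level. By Facts 2(a) and 3, each iteration gains at least $\varepsilon d(z,z^*)/2$ in height. Summing over levels yields the following.

**Fact 4.** *Suppose the level-$j$ descendant of a hub is higher than that hub by $g$. Then $g\ge0$, and the two are joined by a path bought before level $j$, of length at most $2g\,r_{j-1}/\varepsilon\le g\,r_j/2$.*

We now bound the cost.

**Lemma 2.** *The expected cost of all purchases is $O(k\log k)$. So is the expected maximum, over time, of the total weight of the hubs.*

*Proof.* A *version* is a hub together with its current height, counting every change made in Steps 1 and 4. Its weight is two to the power of that height. A hub is *discarded* when it is removed in Step 1, when it is a candidate that does not survive Step 4, or when the run ends. A version *expires* when its hub is discarded or its height rises.

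Let $L$ be the total weight discarded, and let $I_1$ and $I_4$ be the total weight increases in Steps 1 and 4. Then $L=W_0+I_1+I_4$ and $I_1\le L/2$, so $L\le2(W_0+I_4)$. A rise increases a weight by a fraction of at least $2^\varepsilon-1\ge\varepsilon/2$. Hence the total weight $U$ of all versions satisfies
$$U\le L+\frac2\varepsilon(I_1+I_4)\le\frac6\varepsilon(W_0+I_4).\tag{1}$$

The following claim, proved in Appendix B, shows that nearby candidates cannot all persist.

**Claim.** *If $X$ is a candidate at level $j$ with $\mathrm{iso}(X)=t<\infty$, then some candidate within distance $3t$ of $X$ has its version, as of the end of Step 1, expire by the end of level $j+t+1$.*

Put $\theta=q^{1/8}$ and $Q=\sum_j\sum_X2^{R(X)}\theta^{\mathrm{iso}(X)}$, where $X$ ranges over the candidates of level $j$. Charge each nonzero term to the version given by the claim. For a fixed $t$, a version is charged at no more than $t+2$ levels. By Fact 2, at each level it is charged by at most $3\cdot2^{9\varepsilon t}$ candidates, each with at most $2^{3\varepsilon t}$ times its weight. Thus
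$$Q\le U\sum_{t>1/(5\varepsilon)}3(t+2)\,2^{12\varepsilon t}\theta^t\le\frac{\varepsilon}{24}U.\tag{2}$$
The last inequality holds for small $\varepsilon$, because the sum decreases exponentially in $1/\varepsilon$.

We may assume $2^\varepsilon\le q^{-1/2}$. Conditioned on the history before the shifts of a level, the expected increase of the weight of $X$ in Step 4 is then at most
$$2^{R(X)}\sum_{m>\mathrm{iso}(X)/4}(1-q)q^{m/2}\le2\cdot2^{R(X)}\theta^{\mathrm{iso}(X)}.$$
There are finitely many levels, so all expectations are finite, and $\mathbb E I_4\le2\,\mathbb EQ$. By (1) and (2), $\mathbb EI_4\le(W_0+\mathbb EI_4)/2$. Therefore $\mathbb EU$ and $\mathbb EQ$ are $O(W_0)$. This proves the statement about weights.

We turn to the purchases, again conditioning on the history before the shifts. In Step 4 only discarded hubs buy an arc, so the total cost of that step is at most $U$. In Step 2, a hub $T$ spends at most $W(T)\Pr[\gamma(T)\ne T]$ in expectation.

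For Step 3, fix $T$ and a candidate $X\ne T$ at finite distance. Let $\varepsilon\Delta$ be the best score at $T$ minus the score of $X$ at $T$. If $X$ is the center of a hub within distance $D$ of $T$, then $\Delta\le2D$. There are at most $D$ values of $D'$ for each $D$. By Fact 1, the links for $(T,X)$ cost at most
$$\sum_{D\ge\Delta/2}16D\,W(T)2^{-D/18}=O(W(T)\,p^\Delta),\qquad\text{where } p=2^{-1/40}<q.$$
Fix all other shifts, and let $m$ be the least value of $\xi_X$ that gives $\gamma(T)=X$. If $\xi_X=i<m$, then $\Delta\ge m-1-i$. Hence
$$\mathbb E\,p^\Delta\le q^m+\sum_{i<m}q^ip^{m-1-i}=O(q^m)=O(\Pr[\gamma(T)=X]).$$
Summing over $X\neq T$, the expected cost of Steps 2 and 3 for $T$ is $O(W(T)\Pr[\gamma(T)\ne T])$.

Suppose $T$ is not a candidate, or some candidate $Y$ has $R(Y)-\varepsilon d(T,Y)/2>R(T)$. Then a version of $T$ of weight at least $W(T)$ certainly expires in this level, and we charge that version. Otherwise, $\gamma(T)=Y\ne T$ requires $\xi_Y\ge d(T,Y)/2$. Fact 2(c) then gives
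$$\Pr[\gamma(T)\ne T]\le\sum_{t\ge\mathrm{iso}(T)}3\cdot2^{3\varepsilon t}q^{t/2}=O(\theta^{\mathrm{iso}(T)}).$$
So all levels together cost $O(\mathbb EU+\mathbb EQ)=O(W_0)$ in expectation. ∎

We restart the algorithm whenever the total cost or the total weight exceeds a sufficiently large constant times $k\log k$. By Markov's inequality, a run succeeds with probability at least $1/2$. Appendix B checks the running time. Let $F$ be the set bought in the successful run. It has cost $O(k\log k)$, and all heights in this run are $O(\log k)$.

## 3 The Second-Stage Problem

Everything in this section holds for every successful run, whatever its shifts. Write $\mathrm{dist}$ for the distance in $G[F]$ with respect to $\ell$.

### 3.1 Connecting Hubs

For a hub $T$ at level $j$, put $\Gamma(T)=(\varphi_2(T)-\eta(T))/\varepsilon\ge0$.

**Lemma 3.** *Suppose $z$ has a tapered walk to $T$ of span $D\ge1$ at level $j$. After that level, a bought path of length at most $(12\Gamma(T)+19D)r_j$ joins $z$ to a hub $z'$ that has a level-$j$ tapered walk to $T$ of span at most $D/2$. If the given walk is a single arc, then $z'=T$.*

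*Proof.* We first show that every hub $y$ satisfies
$$\varepsilon\,d(y,\gamma(y))\le6(\varphi_2(y)-\varphi_1(y)).\tag{3}$$
Let $X=\gamma(y)$, and let $Y$ attain $\varphi_1(y)$. Put $h=d(y,X)$, $h'=d(y,Y)$ and $a=(\varphi_2(y)-\varphi_1(y))/\varepsilon$. Since $X$ has the best score, $R(X)+\varepsilon\xi_X-\varepsilon h\ge\varphi_1(y)$.

If $X=Y$ or $\xi_X>\mathrm{iso}(X)/4$, then $R'(X)-\varepsilon h\ge\varphi_1(y)$, and so $a\ge h/2$. Otherwise $\xi_X\le(h+h')/4$. Then $Y$ gives $a\ge h'/2$, and $X$ gives $a\ge h/2-\xi_X\ge(h-h')/4$. Thus $h\le6a$, which proves (3).

If $d(y,T)\le D$, then $\varphi_1(y)\ge\eta(T)-\varepsilon D$ and $\varphi_2(y)\le\varphi_2(T)+\varepsilon D/2$. So (3) gives $d(y,\gamma(y))\le6\Gamma(T)+9D$.

If $\gamma(z)=T$, take $z'=T$ and use Fact 3. Otherwise Step 3 bought the head of a walk that has the same span and tail span as the given walk, and starts at some $y$ with $\gamma(y)=\gamma(z)$. Go from $z$ to $\gamma(z)$, then to $y$, and then along this head. Let $z'$ be the end of the head. The length is at most $(2(6\Gamma(T)+9D)+D)r_j$. Finally, a single arc has an empty tail, so in that case $z'=T$. ∎

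Repeating Lemma 3 would pay $\Gamma(T)$ once for every halving of the span. The next lemma pays it only once, by finishing at the next level.

**Lemma 4.** *Suppose $z$ has a tapered walk to $T$ of span $D\ge1$ at level $j$. Then some hub $Z$ at level $j+2$ has height $\eta(T)+g$ with $g\ge0$, and is joined to both $z$ and $T$ by paths of length at most $C_1(D+g)r_{j+1}$ bought before level $j+2$. The constant $C_1$ depends on $\varepsilon$ but not on $K$.*

*Proof.* Write $\Gamma=\Gamma(T)$. If $\varepsilon\Gamma<10$, apply Lemma 3 until $T$ is reached. The spans halve, so the total length is $O(D/\varepsilon)r_j$. Let $Z$ be the level-$(j+2)$ descendant of $T$, and use Fact 4.

Now suppose $\varepsilon\Gamma\ge10$. Apply Lemma 3 only while the span exceeds $\Gamma$. This takes length at most $62Dr_j$ and reaches a hub $y$ with a tapered walk to $T$ of span at most $\Gamma$. Both $\varphi_2(y)$ and $\varphi_2(T)$ are at least $\eta(T)+\varepsilon\Gamma/2\ge\eta(T)+5$. So $y^*$ and $T^*$ have weight at least $32W(T)$ at level $j+1$.

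Let $T'$ be the higher of these two hubs, with height $\eta(T)+g_1$. Then $g_1\ge\varepsilon\Gamma\ge10$. By Fact 3, both $d(y,y^*)$ and $d(T,T^*)$ are at most $2g_1/\varepsilon$. The route from $y^*$ through $y$ and $T$ to $T^*$ therefore has length at most $5g_1r_j/\varepsilon\le g_1r_{j+1}/2$. By Fact 1, its residual cost at level $j+1$ is at most
$$16W(T)=2^{4-g_1}W(T')\le2^{-g_1/9}W(T').$$
It is thus a single arc of span at most $g_1$ at level $j+1$, and it is tapered towards $T'$.

Let $Z$ be the level-$(j+2)$ descendant of $T'$, and let $g_2$ be its further gain in height. Then $\Gamma(T')\le g_2/\varepsilon$. Lemma 3 joins $y^*$ and $T^*$ with length at most $(12g_2/\varepsilon+19g_1)r_{j+1}$. Fact 4 joins $T'$ and $Z$ with length at most $2g_2r_{j+1}/\varepsilon$. Take $g=g_1+g_2$. ∎

### 3.2 Connecting Terminals

Fix a level $j$ and a terminal $u$. Consider a hub $Y$ together with a $u$–$Y$ path of length $\rho r_j$ and residual cost at most $2^s$. We call $Y$

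- an *$s$-rung* of $u$ if $\eta(Y)\ge s+H+\rho$;
- an *$s$-anchor* of $u$ if $\eta(Y)\ge s+2+\rho/3$.

The *potential* $\psi_j(u)$ is the least integer $s\ge0$ for which $u$ has no $s$-rung at level $j$.

By Fact 4, passing to a descendant that is higher by $g$ raises $\eta(Y)-\rho$ by at least $g/2$ and does not raise the residual cost. Apply this to the rungs of one level, and to the hubs in both parts of Lemma 1. We obtain
$$1\le\psi_j(u)\le\psi_{j+1}(u)\le O(\log k),\qquad M(u,\psi_j(u),r_j)\le\tfrac1{32}.\tag{4}$$
Choose a $(\psi_j(u)-1)$-rung $b_j(u)$, called the *base* of $u$.

The next lemma pays for the gain $g$ in Lemma 4 with a rise in potential.

**Lemma 5.** *In each of the following two cases at level $j$,*
$$\mathrm{dist}(z,T)=O\big(r_j(\psi_{j+2}(u)-s+H)\big).$$

- (a) *The hub $z$ has a nonempty tapered walk to $T$ of span at most $6(\eta(T)-s)$. Moreover, $u$ is joined to $z$ or $T$ by a path of residual cost at most $2^{\psi_j(u)}$ and length at most $3(\eta(T)-s)r_j$.*
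- (b) *Both $z$ and $T$ are $s$-anchors of $u$, and one of their paths has residual cost at most $2^{\psi_j(u)}$.*

*Proof.* (a) Take $Z$ and $g$ from Lemma 4, and put $a=\eta(T)+g-s$. Then $D+g\le6a$, so $\mathrm{dist}(z,T)=O(ar_j)$.

At level $j+2$, the hub $Z$ has height $s+a$. It is joined to $u$ with residual cost at most $2^{\psi_j(u)}$ and length at most $3ar_j+6C_1ar_{j+1}\le ar_{j+2}/2$. Since $Z$ is not a $\psi_{j+2}(u)$-rung, $s+a<\psi_{j+2}(u)+H+a/2$. This bounds $a$ as required.

(b) Let $T$ be the higher hub, and put $a=\eta(T)-s\ge2$. Both paths have length at most $3(a-2)r_j$. Together they give an arc of residual cost at most $2^{s+1}$ and span at most $6a-11$. This arc is tapered because $(6a-11)/9\le a-1$. Apply (a). ∎

**Lemma 6.** *Let $Y$ be an $s$-rung of $u$ at level $j$, for an integer $0\le s<\psi_j(u)$. There are an integer $\sigma\ge\psi_j(u)$ and a hub $T$ such that*

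- *$\eta(T)\ge\sigma+H-2$,*
- *$d(Y,T)\le6(\sigma-s)$, and*
- *the path of $Y$ has length at most $3(\sigma-s)r_j$.*

*Moreover, $\mathrm{dist}(Y,b_j(u))=O\big(r_j(\psi_{j+2}(u)-s)\big)$.*

*Proof.* Write $\psi=\psi_j(u)$, and start with $s_0=s$ and $Y_0=Y$. Given an $s_i$-rung $Y_i$ whose path has length $\rho_ir_j$, put $e_i=1+\lfloor\rho_i/3\rfloor$. If $s_i+2e_i\ge\psi$, stop. Otherwise put $s_{i+1}=s_i+e_i<\psi$ and choose an $s_{i+1}$-rung $Y_{i+1}$.

Let $m$ be the last index, and put $T=Y_m$ and $\sigma=s_m+2e_m$. Since $3e_i-3\le\rho_i<3e_i$, we have $\rho_0\le3(\sigma-s)$ and
$$\eta(Y_i)\ge s_i+3e_i+H-3,\qquad\eta(T)\ge\sigma+e_m+H-3.\tag{5}$$

For $i<m$, join $Y_i$ to $Y_{i+1}$ through $u$. The residual cost is at most $2^{s_{i+1}+1}$, which by (5) is at most the weight of either hub. So this is an arc, and we give it span $3(e_i+e_{i+1})$.

Let $t_i$ be the total span from this arc onwards. The process did not stop at $i$, so $e_i<\sigma-s_{i+1}$. Hence
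$$t_i\le3e_i+6(\sigma-s_{i+1})\le9(\sigma-s_{i+1}).$$
The arc therefore costs at most $2^{\sigma+1-t_i/9}\le W(T)2^{-t_i/9}$. So the walk $Y_0,\dots,Y_m$ is tapered, and its span is at most $6(\sigma-s)$.

If $m>0$, Lemma 5(a) bounds $\mathrm{dist}(Y,T)$. Both $T$ and $b_j(u)$ are $\psi$-anchors, the former by (5). So Lemma 5(b) bounds $\mathrm{dist}(T,b_j(u))$. ∎

Say that $u$ *sees* a terminal $v$ at level $j$ if $v\in B(u,\psi_j(u),r_j)$. Two terminals are *close* at level $j$ if each sees the other. Every terminal is close to itself, and close terminals remain close at later levels.

**Lemma 7.** *If $u$ sees $v$ at level $j+1$, then $\psi_{j+1}(u)\ge\psi_j(v)-6$.*

*Proof.* Put $s=\psi_{j+1}(u)-1$. We may assume $s<\psi_j(v)$. Apply Lemma 6 to an $s$-rung $Y$ of $v$ at level $j$. Since $\varphi_2$ is $(\varepsilon/2)$-Lipschitz,
$$\varphi_2(Y)\ge\sigma+H-2-3\varepsilon(\sigma-s).$$

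Put $h=d(Y,Y^*)$. At level $j+1$, the hub $Y^*$ has height $\varphi_2(Y)+\varepsilon h/2$. The route from $u$ through $v$ and $Y$ to $Y^*$ has residual cost at most $2^{s+1}$. Its length is $\rho r_{j+1}$ with $\rho\le1+(3(\sigma-s)+h)/K$. For small $\varepsilon$ and large $K$, this gives
$$\eta(Y^*)-\rho\ge s+H-3+(\sigma-s)/2.$$
Since $u$ has no $(s+1)$-rung at level $j+1$, we get $\sigma-s<8$. Thus $\psi_j(v)\le\sigma\le s+7$. ∎

**Lemma 8.**

- (a) *$\mathrm{dist}(b_j(u),b_{j+1}(u))=O\big(r_j(1+\psi_{j+3}(u)-\psi_j(u))\big)$.*
- (b) *$\mathrm{dist}(u,b_j(u))=O(r_j\log k)$.*
- (c) *If a chain of at most three pairs, each close at level $j$, joins $u$ to $v$, then*
$$\mathrm{dist}(b_{j+3}(u),b_{j+3}(v))=O\big(r_j(1+\psi_{j+8}(u)-\psi_j(u))\big).$$

*Proof.* (a) Put $Y=b_j(u)$ and $s=\psi_j(u)-1$. Let $g$ be the gain in height from $Y$ to $Y^*$. At level $j+1$, the hub $Y^*$ is an $s$-rung with $\eta(Y^*)-\rho\ge s+H+g/2$. It is not a $\psi_{j+1}(u)$-rung, so $g<2(\psi_{j+1}(u)-s)$. Fact 4 now bounds $\mathrm{dist}(Y,Y^*)$, and Lemma 6 bounds $\mathrm{dist}(Y^*,b_{j+1}(u))$.

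(b) At level $0$ there is a $0$-rung located at $u$. Apply Lemma 6 to it, and then sum (a) over the levels below $j$.

(c) By Lemma 7, any two terminals $w,w'$ of the chain satisfy
$$\psi_{i+3}(w)\ge\psi_i(w')-18\qquad\text{for } i\ge j.\tag{6}$$
Let $\mu$ be the largest value of $\psi_j$ on the chain, and put $s=\max\{0,\mu-19\}$. By (4) and (6), $s$ is less than both $\psi_{j+3}(u)$ and $\psi_{j+3}(v)$. Choose $s$-rungs $Y_u$ of $u$ and $Y_v$ of $v$ at level $j+3$.

The chain gives a $u$–$v$ path of cost at most $2^\mu$ and length at most $r_{j+3}$. Since $H=23$, both $Y_u$ and $Y_v$ are $(\mu+1)$-anchors of $u$. Join them by Lemma 5(b), and join each to its terminal's base by Lemma 6. The total length is
$$O\big(r_j(1+\max\{\psi_{j+5}(u),\psi_{j+5}(v)\}-s)\big).$$
Finally, $s\ge\psi_j(u)-19$, and the maximum is at most $\psi_{j+8}(u)+18$ by (6). ∎

### 3.3 Serving a Scenario

Fix $S$ with $\Lambda=\mathrm{LP}_x(S)<\infty$, and let $y$ attain this value. Note that $\Lambda\le\ell(E)$. A terminal is *active* at level $j$ if it belongs to a pair of $S$ that is not close at level $j$.

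Consider a family of pairs $(u,j)$, each with $u$ active at level $j$. We call it *separated* if any two distinct members can be named $(u,j)$ and $(v,i)$ so that $j\ge i$ and $u$ does not see $v$ at level $j$.

**Lemma 9.** *Every separated family $\mathcal U$ satisfies $\sum_{(u,j)\in\mathcal U}r_j\le12\Lambda$.*

*Proof.* For a terminal $u$ and a level $j$, put $\lambda=2^{\psi_j(u)-2}$. Define the toll $\pi_{u,j}(w)=r_j\min\{1,c_w/\lambda\}$ on the disk $B(u,\psi_j(u),r_j)$, and zero elsewhere. By (4),
$$\sum_wx_w\pi_{u,j}(w)\le r_j/32.\tag{7}$$
If $u$ does not see $v$ at level $j$, then every $u$–$v$ path $P$ satisfies
$$\ell(P)+\pi_{u,j}(P)\ge r_j.\tag{8}$$
Indeed, if $\ell(P)\le r_j$, then $P$ costs more than $\lambda$. Its shortest prefix of cost more than $\lambda$ lies in the disk and has toll at least $r_j$.

Let $A=\sum_{(u,j)\in\mathcal U}r_j$. For each member $(u,j)$, choose a pair $uu'\in S$ that is not close at level $j$. Let $\pi$ be the sum of $\pi_{u,j}+\pi_{u',j}$ over all members. By (7), $\sum_wx_w\pi(w)\le A/16$. By (8), applied to $u$ or to $u'$, every $u$–$u'$ path has $\ell+\pi$ at least $r_j$.

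For each member, decompose a unit $u$–$u'$ flow into simple paths. Drop the paths that contain a vertex with $\pi_{u,j}(w)>r_j/2$. By (7), this drops at most $1/16$ of the flow. Follow each remaining path from $u$, and cut it just after the first vertex or edge at which the accumulated $\ell+\pi$ reaches $r_j/4$.

Prefixes of distinct members have no common vertex. To see this, name the members $(u,j)$ and $(v,i)$ as in the definition, and suppose two of their prefixes share $w$. Before $w$, each has accumulated less than $r_j/4$. Also $\pi_{u,j}(w)\le r_j/2$. Their union then contains a $u$–$v$ path that violates (8).

An edge in a prefix follows one of its endpoints, so each edge is used by at most two members. Each member's flow respects $x$ and $y$. Therefore
$$\frac{15}{16}\cdot\frac A4\le\frac A{16}+2\Lambda,$$
which gives $A\le12\Lambda$. ∎

*Proof of Theorem 2.* Section 2 bounds $c(F)$, so it remains to connect $S$ in $G[F]$.

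**Leaders.** Let $j_0$ be the largest level with $r_{j_0}\le\Lambda/k^2$, or $0$ if there is none. For $j\ge j_0$, choose a maximal set $N_j$ of active terminals no two of which are close at level $j$. Every active terminal $a$ is close to some $n_j(a)\in N_j$. Lemma 9 gives
$$|N_j|\,r_j\le12\Lambda.\tag{9}$$
In particular, only $O(\log k)$ of these sets are nonempty, and each of those has $j<J-10$.

Form an auxiliary graph on the nodes $(u,j)$ with $u\in N_j$. Join $(u,j)$ to $(v,i)$, for $i\in\{j,j+1\}$, if a chain of at most three pairs close at level $j+1$ joins $u$ to $v$. Take a rooted spanning tree of each component. Define
$$\mathrm{price}(u,j)=r_j\big(1+\psi_{j+9}(u)-\psi_j(u)\big).$$

**The second-stage solution.** We use shortest paths of $G[F]$ of three kinds.

1. For each node $(u,j)$, join $b_{j+3}(u)$ to $b_{j+4}(u)$.
2. For each tree edge between $(u,j)$ and $(v,i)$ with $i\in\{j,j+1\}$, join $b_{j+4}(u)$ to $b_{j+4}(v)$.
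3. For each terminal $a$ active at level $j_0$, join $a$ to $b_{j_0+3}(n_{j_0}(a))$. Also join each pair of $S$ that is close at level $j_0$.

The paths of the first two kinds that belong to one auxiliary component form a connected subgraph. Consider a pair $aa'\in S$ that is not close at level $j_0$, and let $j$ be the last level at which it is not close. In the sequence
$$(n_{j_0}(a),j_0),\dots,(n_j(a),j),\ (n_j(a'),j),\dots,(n_{j_0}(a'),j_0),$$
consecutive nodes are equal or adjacent. So $a$ and $a'$ are connected, and the solution is feasible.

**Its length.** There are at most $k^2$ paths of the third kind. By Lemma 8(b) and (c), each has length $O(r_{j_0}\log k)$. If $r_{j_0}\le\Lambda/k^2$, their total is $O(\Lambda\log k)$. Otherwise $j_0=0$. By the choice of $r_0$, each path is then shorter than $\ell_{\min}$ and so has length zero.

By Lemma 8(a), a path of the first kind has length at most a constant times the price of its node. By Lemma 8(c) at level $j+1$, a path of the second kind has length at most a constant times the price of either end of its tree edge. We charge it to the child. It remains to show that the prices sum to $O(\Lambda\log k)$.

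Say that a node $(u,j)$ *crosses* an integer $t$ if $\psi_j(u)+7\le t\le\psi_{j+9}(u)$. Its price is at most $7r_j$, plus $r_j$ for each integer it crosses. By (9), the terms $7r_j$ sum to $O(\Lambda\log k)$.

Fix $t$ and a residue of the level modulo $10$. We claim that the nodes with this residue that cross $t$ form a separated family. Two nodes of the same level are not close, so one does not see the other. Now take $(u,j)$ and $(v,i)$ with $j\ge i+10$. If $u$ saw $v$ at level $j$, then Lemma 7 would give
$$t-7\ \ge\ \psi_j(u)\ \ge\ \psi_{j-1}(v)-6\ \ge\ \psi_{i+9}(v)-6\ \ge\ t-6,$$
a contradiction.

By Lemma 9, the nodes that cross $t$ therefore contribute at most $120\Lambda$. By (4), only $O(\log k)$ integers $t$ are crossed. Hence $\mathrm{St}_F(S)=O(\Lambda\log k)$. ∎

## References

1. M. Bateni, M. Hajiaghayi, V. Liaghat. Improved approximation algorithms for (budgeted) node-weighted Steiner problems. ICALP 2013.
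2. P. Berman, C. Coulston. On-line algorithms for Steiner tree problems. STOC 1997.
3. V. Chvátal. A greedy heuristic for the set-covering problem. Math. Oper. Res. 4, 1979.
4. C. Chekuri, M. Hajiaghayi, G. Kortsarz, M. Salavatipour. Approximation algorithms for nonuniform buy-at-bulk network design. SIAM J. Comput. 39, 2010.
5. K. Dhamdhere, V. Goyal, R. Ravi, M. Singh. How to pay, come what may: approximation algorithms for demand-robust covering problems. FOCS 2005.
6. I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
7. M. Elkin, O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. SODA 2017.
8. M. Elkin, D. Peleg. $(1+\epsilon,\beta)$-spanner constructions for general graphs. SIAM J. Comput. 33, 2004.
9. J. Fakcharoenphol, S. Rao, K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. JCSS 69, 2004.
10. I. Gholami, M. Hajiaghayi. Nonuniform buy-at-bulk network design: tight approximation and LP integrality gap. arXiv:2611.06894, 2026.
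11. A. Gupta, M. Hajiaghayi, A. Kumar. Stochastic Steiner tree with non-uniform inflation. APPROX 2007, LNCS 4627, 134–148.
12. A. Gupta, A. Kumar. A constant-factor approximation for stochastic Steiner forest. STOC 2009.
13. A. Gupta, M. Pál, R. Ravi, A. Sinha. Boosted sampling: approximation algorithms for stochastic optimization. STOC 2004.
14. E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. STOC 2003.
15. P. Klein, R. Ravi. A nearly best-possible approximation algorithm for node-weighted Steiner trees. J. Algorithms 19, 1995.
16. N. Linial, M. Saks. Low diameter graph decompositions. Combinatorica 13, 1993.
17. G. Miller, R. Peng, A. Vladu, S. C. Xu. Improved parallel algorithms for spanners and hopsets. SPAA 2015.
18. G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
19. P. Seymour. Packing directed circuits fractionally. Combinatorica 15, 1995.

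## Appendix A. Hardness of Second-Stage Vertex Costs

Group Steiner Tree asks for a cheapest tree that connects a root to each of $m$ given vertex groups. For every fixed $\delta>0$, it has no $O(\log^{2-\delta}n)$-approximation unless NP has quasi-polynomial Las Vegas algorithms [14].

**Theorem 3.** *If vertices may have lengths in the model of Section 2.1, the stochastic problem has the same hardness.*

*Proof.* Suppose there is an $\alpha$-approximation with $\alpha$ polylogarithmic. Take a Group Steiner Tree instance with optimum $\mathrm{OPT}>0$, and move its edge costs to midpoints. Guess $\beta\in[\mathrm{OPT},2\,\mathrm{OPT}]$, and choose a polynomially bounded prime $p\ge4\alpha m$.

Make one copy of the instance for each point of $\mathbb F_p^2$. For each $i\in\{1,\dots,m\}$ and each line $L$ of slope $i$, add a vertex $w_L$ of cost zero and length $p^2\beta$. Join it to the vertices of group $i$ in all copies on $L$. All other lengths are zero. Scenario $L$ asks to connect the roots of the copies on $L$, and the $mp$ scenarios are equally likely.

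Buying an optimal tree in every copy gives total cost at most $2p^2\beta$. So an $\alpha$-approximate solution has first-stage cost at most $2\alpha p^2\beta$. It uses at most $2\alpha mp\le p^2/2$ of the added vertices, counted over all scenarios.

Suppose that the bought part of some copy does not connect its root to group $i$. Let $L$ be the line of slope $i$ through this copy. Scenario $L$ must leave the copy through some $w_{L'}$ with $L'\ne L$. Two lines meet in at most one point, so the pair $(L,L')$ determines the copy.

Hence at least $p^2/2$ copies connect all their groups. The cheapest of these costs at most $4\alpha\beta\le8\alpha\,\mathrm{OPT}$. ∎

## Appendix B. Omitted Proofs

*Proof of Lemma 1.* Buy all free vertices, and put a hub of height $H$ on each terminal. Write $\lambda=2^{s-2}$. A disk of mass more than $1/32$ has $\lambda<64k$, so only $O(\log k)$ values of $s$ matter. Such a disk has at least one of the following properties.

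- (I) Its vertices of cost more than $\lambda$ have $\sum x_w\ge1/64$.
- (II) Its vertices of cost at most $\lambda$ have $\sum c_wx_w\ge\lambda/64$.

For each pair $(u,s)$ and each property, take the least radius at which the property holds, if there is one. Record the corresponding set of vertices.

There are $O(k\log k)$ sets of type (I), and $64x$ is a fractional hitting set for them. The greedy algorithm hits $N$ sets at cost at most $1+\ln N$ times the fractional optimum [3]. So it finds a hitting set of cost $O(k\log k)$. Buy each chosen vertex $w$ and give it a hub of height $\lceil\log c_w\rceil+H+4$. This hub has weight $O(c_w)$, and its height is at least $s+H+2$ whenever $c_w>2^{s-2}$.

For each $s$, scan the sets of type (II) by increasing radius, and keep a set if it is disjoint from those already kept. At most $128k/\lambda$ sets are kept. Give the terminal of each kept set a hub of height $s+H+2$. These hubs have total weight $O(k)$ for each $s$.

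A recorded set of type (II) and radius $r$ meets a kept set of radius at most $r$. The common vertex costs at most $\lambda$. So the two terminals are joined by a path of length at most $2r$ and cost at most $3\lambda\le2^s$. ∎

*Proof of Fact 2.* Part (a) holds for $\varphi_1$ at the start of Step 1. When $X$ removes $Y$, the new value of $R(X)$ is at least $R(Y)+\varepsilon d(X,Y)$. By the triangle inequality, $\varphi_1$ does not decrease. Clearly $\varphi_2\ge\varphi_1$.

At the end of Step 1, no removal with $t=0$ is possible. This gives the first inequality of (b).

Now let $m\ge1$ other candidates lie within distance $t$ of $X$. Each has weight at least $2^{R(X)-\varepsilon t}$, and each belongs to the set $\mathcal Z$ defined by $X$ and $2t$. That removal is also impossible, so
$$m<2^{1+\varepsilon t}(2^{2\varepsilon t}-1).$$
This proves (c). The right side is less than $1$ when $\varepsilon t\le1/5$, which proves the second inequality of (b). ∎

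*Proof of Fact 3.* Let $X=\gamma(z)$, and move from $z$ along a shortest walk to $X$. The score of $X$ rises at least as much as every other score. Since ties are broken by a fixed order, $X$ is the center of every hub on this walk. So the arcs bought in Step 2 lead from $z$ to $X$ with total span $d(z,X)$.

The same argument applies to Step 4, and also shows $(z^*)^*=z^*$. The formula for the new height is the definition of $\varphi_2$. ∎

*Proof of the claim in Lemma 2.* We may assume that level $j+t+1$ exists, since all versions expire when the run ends. Let $Y$ be a candidate at distance $t$ from $X$. We may also assume that $X$ and $Y$ both survive Step 4 with unchanged heights.

On a shortest walk from $X$ to $Y$, take an arc $zz'$ with $z^*=X$ and $X':=(z')^*\ne X$. Comparing $X'$ with $Y$ at $z'$ gives
$$d(z',X')\le d(z',Y)+2(R'(X')-R(Y))/\varepsilon.$$
By Fact 2(b), the route from $X$ through $z$ and $z'$ to $X'$ therefore has span at most
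$$3t+2(R'(X')-R(X))/\varepsilon.$$
By Fact 3, we may take this route so that only the arc $zz'$ is unbought after level $j$. Its residual cost is at most the new weight of either $X$ or $X'$.

Let $X^-$ be the lower of $X$ and $X'$ at level $j+1$, choosing $X$ in a tie. The bound on the span shows $d(X,X^-)\le3t$. Suppose that the version of $X^-$ from the end of Step 1 does not expire by the end of level $j+t+1$.

Let $X^+_{j+1}$ be the other hub, and let $X^+_i$ be its descendant at level $i$. This descendant is never $X^-$, since that would raise the height of $X^-$. Write its height as $\eta(X^-)+\varepsilon m_i$, where $m_i\ge0$ is an integer.

By Fact 4, $X^-$ and $X^+_i$ are joined with residual cost at most $W(X^-)$ and length at most $3tr_j+2m_ir_{i-1}$. For $i\ge j+t$ we have $3tr_j\le r_i/2$. So at such a level the two hubs are joined by an arc of span $\max\{1,m_i\}$.

Suppose $m_i\ge1$ for some $i\in\{j+t,j+t+1\}$. Let $Z$ be the candidate that attains $\varphi_1(X^+_i)\ge\eta(X^-)+\varepsilon m_i$. Then $Z\ne X^-$ and $R(Z)-\varepsilon d(Z,X^-)\ge R(X^-)$. This contradicts Fact 2(b).

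Hence $m_{j+t}=0$, and the two hubs are at distance $1$ at level $j+t$. By Fact 2(b), $X^+_{j+t}$ is not a candidate. Its descendant is therefore strictly higher, so $m_{j+t+1}\ge1$. We have just excluded this. ∎

**Running time.** There are $O(k\log k)$ hubs and polynomially many levels. Costs are multiples of $1/n$, and all cost budgets are $O(k\log k)$ until a restart. So a shortest path within a cost budget can be computed exactly by dynamic programming. This gives the disks, the arcs of least span, and $d$. Weights are powers of the fixed algebraic number $2^\varepsilon$, so their sums can be compared exactly.

Each operation of Step 1 removes a candidate, and only $O(\log k)$ values of $t$ can satisfy its inequality. In Step 3, Fact 1 shows that a head with $D>18\log(16nW(T))$ has residual cost below $1/n$. Such a head is already bought, so only smaller values of $D$ need processing. For these, the required walks are found by searching the graph whose states are pairs of a hub and a remaining span. Sampling the shifts takes expected polynomial time, and the expected number of runs is at most two.
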